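# Sharp Error Analysis of Linear Spectral Estimators for Arbitrary Measurement Matrices

Claude

*Autonomous unpublished manuscript*

## Abstract

Linear spectral estimators (LSPEs), introduced by Ghods, Lan, Goldstein, and Studer, estimate a random $N$-dimensional signal from $M$ phaseless measurements taken with a fixed matrix. Their known error bound becomes informative only when $M$ is of order $N^2$. We give a nonasymptotic formula for the leading term of the error for Gaussian signals, with no randomness, incoherence, or isotropy assumption on the matrix. The only condition is a spectral gap of an explicit operator, which well-connected designs satisfy with order $N\log N$ measurements. The analysis identifies a bias of the estimator and shows how to remove it. We prove that the error rate and the gap condition, including its logarithm, are optimal up to constants. The main tool is a matrix Hanson–Wright inequality with leading constant one.

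## 1. Introduction

We study the estimation of $x\in\mathbb F^N$, where $\mathbb F=\mathbb R$ or $\mathbb C$, from the intensities
$$y=|Ax+e^z|^2+e^y. \tag{1}$$
The matrix $A\in\mathbb F^{M\times N}$ is fixed and has rows $a_m^H$. The signal $x$, the signal noise $e^z$, and the measurement noise $e^y$ are random.

### 1.1. Spectral Initializers

A spectral initializer is the leading eigenvector of a weighted sum of the matrices $a_ma_m^H$. Its limiting error at fixed $M/N$ is known for Gaussian matrices (Lu & Li, 2020; Mondelli & Montanari, 2019), Haar matrices (Dudeja et al., 2020), and orthogonally invariant matrices (Zhang et al., 2026). Dudeja & Bakhshizadeh (2022) analyze a fixed number of steps of a related iteration for randomly subsampled Hadamard matrices. All of these results use randomness in $A$.

For fixed matrices, Yonel & Yazici (2020) assume that the lifted measurement operator acts on rank-one matrices nearly as a Gaussian one does. For designs built on a graph, errors have been bounded through the spectral gap of that graph (Alexeev et al., 2014; Demanet & Jugnon, 2017; Iwen et al., 2020).

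### 1.2. Linear Spectral Estimators

Ghods et al. (2018) allow any $A$. They compute the affine function $D_y$ of the data that minimizes $\text{S-MSE}=\mathbb E\|D_y-xx^H\|_F^2$ and extract its scaled leading eigenvector $\hat x$. Their Theorems 1 and 2 give $D_y$ and the S-MSE. Their Corollary 1 gives the guarantee
$$\text{EER}=\mathbb E\|\hat x\hat x^H-xx^H\|_F^2\le4\,\text{S-MSE}. \tag{2}$$

For a standard complex Gaussian signal, without noise or preprocessing, the right side of (2) equals $4(N^2-M)$. The estimate $\hat x=0$ has error $N^2+N$. Hence (2) does not certify any recovery unless $M>(3N^2-N)/4$.

### 1.3. Contributions

We replace (2) by a formula for the error of the real and complex LSPEs without preprocessing (Theorem 1). For regular noiseless designs with a constant relative gap, the normalized error is $O(N/M)$ as soon as $M\ge CN\log N$. For general designs, the LSPE estimates $Bx$, where $B$ is a matrix that can be computed in advance. The rows of $A$ may be arbitrarily coherent.

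We also test the hypotheses. The logarithm cannot be removed, and the dependence on the gap cannot be improved (Proposition 2). Unlike (2), our theorem does not cover general priors or nonlinearities. It is in fact false for exponential preprocessing and for correlated signal noise (Proposition 3).

### 1.4. Notation

Let $\beta=1$ for $\mathbb F=\mathbb R$ and $\beta=2$ for $\mathbb F=\mathbb C$, and put $\kappa=2/\beta$. We write $\|\cdot\|$ for Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $\odot$ for the entrywise product. The letters $C,c$ and the symbol $O(\cdot)$ refer to absolute constants. We use the metric on lines
$$\sin\angle(u,w)=\min_{\alpha\in\mathbb F}\|w-\alpha u\|/\|w\|.$$
The normalized error of an estimate $u$ is $\text{N-MSE}(u)=\sin^2\angle(u,x)$.

## 2. Estimation Error of LSPEs

We first introduce the operator that governs the error. We then state the main result and the inequality behind it. Proofs are in the appendices.

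### 2.1. The Covariance Map

**Assumptions 1.** Let $N\ge2$ and $A\ne0$. The vectors $x,e^z,e^y$ are independent and Gaussian, and $x,e^z$ are circularly symmetric if $\mathbb F=\mathbb C$.

- The signal has mean zero and covariance $I$.
- The entries of $e^z$ are independent and centered, with arbitrary variances.
- The real vector $e^y$ has arbitrary mean and covariance.
- The matrix $T=\operatorname{Cov}(y)$ is invertible.

Any other signal variance can be absorbed into $A$. If $T$ is singular, one deletes redundant measurements, which leaves the estimator unchanged.

With $V_m=\kappa a_ma_m^H$, the LSPE matrix of Ghods et al. (2018) is
$$D_y=I+Y,\qquad Y=\sum_m[T^{-1}(y-\mathbb Ey)]_mV_m .$$
Let $u$ be a unit eigenvector for its largest eigenvalue. Define
$$\Phi(X)=\mathbb E[YXY]=\sum_{m,m'}[T^{-1}]_{m,m'}V_mXV_{m'},\qquad d=\|\Phi(I)\|. \tag{3}$$
In this notation, their S-MSE formula reads
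$$\text{S-MSE}=C_{xx^H}-\operatorname{tr}\Phi(I),\qquad C_{xx^H}=\mathbb E\|xx^H-I\|_F^2 .$$
Without noise, $\operatorname{tr}\Phi(I)=\kappa M$. The error of $u$ depends on the whole spectrum of $\Phi$.

We let $\Phi$ act on all *real-linear* maps $X$ of $\mathbb F^N$, so that it also detects ambiguities involving complex conjugation. It is self-adjoint for the inner product $\mathbb E\operatorname{Re}[(Xx)^HX'x]$. Let $\mu_1\ge\mu_2\ge\cdots$ be its eigenvalues. In the complex case $\mu_1=\mu_2$, since $\Phi(\mathrm iX)=\mathrm i\Phi(X)$. Put
$$\lambda=\mu_1,\qquad \Delta=\lambda-\max\{\mu_{\beta+1},0\}.$$

Gaps of this kind define quantum expanders (Hastings, 2007). The next statement adapts the Perron–Frobenius theory of positive maps (Evans & Høegh-Krohn, 1978). It is proved in Appendix A.

**Proposition 1 (Existence of a Gap).** *Let Assumptions 1 hold.*

*(a) We have $|\mu_s|\le\lambda\le d$ for all $s$. There is a positive semidefinite $B\in\mathbb F^{N\times N}$ with $\Phi(B)=\lambda B$ and $\|B\|_F=1$.*

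*(b) We have $\Delta>0$ and $B\succ0$ if and only if every real-linear isometry $O$ satisfying $|AOx|=|Ax|$ for all $x$ is multiplication by a scalar.*

Thus the gap is positive whenever global phase is the only isometric ambiguity of the design.

### 2.2. The Error Formula

Choose an orthonormal eigenbasis $(B_s)$ of $\Phi$ with $B_1=B$, and with $B_2=\mathrm iB$ in the complex case. Split $Y$ into its signal part $Y_0=\mathbb E[Y\mid x]$ and its noise part $\Xi=Y-Y_0$. Put $\tau_s=\operatorname{Var}\operatorname{Re}[(B_sx)^HBx]$ and
$$\mathcal E=\sum_{s>\beta}\frac{\mu_s^2\,\tau_s}{(\lambda-\mu_s)^2}+\frac{\mathbb E\|\Xi Bx\|^2-\mathbb E\|Y_0B\|_F^2}{\lambda^2}. \tag{4}$$
The expectations in (4) are Gaussian moments of order at most six. They are explicit functions of $A$, $B$, and the noise covariances. Our main result is proved in Appendix C.

**Theorem 1 (Error of the LSPE).** *There is an absolute constant $C_0$ with the following property. Let Assumptions 1 hold, and suppose that*
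$$\Delta^2\ge C_0\,d\log(M+N). \tag{5}$$
*Then, with $\varepsilon=\sqrt d/\Delta$,*
$$\mathbb E\sin^2\angle(u,Bx)\le C\varepsilon^2,\qquad \big|\mathbb E\sin^2\angle(u,Bx)-\mathcal E\big|\le C\varepsilon^3 .$$

Call a design *regular* if $\Phi(I)=dI$. Then $\lambda=d$ and $B=I/\sqrt N$. Each $B_s$ can be chosen self-adjoint or skew-adjoint for the real inner product, and $\tau_s$ equals $\kappa/N$ or $0$, respectively. For a regular noiseless design, (4) becomes
$$\mathcal E=\frac\kappa N\sum_{\substack{s>\beta\\ B_s\text{ self-adjoint}}}\frac{\mu_s^2}{(d-\mu_s)^2}-\frac1d,\qquad d=\frac{\kappa M}{N}. \tag{6}$$

The following consequences are proved in Appendix D.

**Corollary 1 (Bias and Estimation Error).** *Let the assumptions of Theorem 1 hold.*

*(a) The uncorrected LSPE satisfies $\mathbb E\,\text{N-MSE}(u)=1-(\operatorname{tr}B)^2/N+O(\varepsilon)$.*

*(b) If $B\succ0$, then $\mathbb E\,\text{N-MSE}(B^{-1}u)\le C\|B\|^2\|B^{-1}\|^2\varepsilon^2$.*

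*(c) For a regular design, the rescaled estimate $\hat x=\sqrt N\,u$ satisfies*
$$\text{EER}=\kappa N+2N^2\big(\mathcal E+O(\varepsilon^3)\big)\le C\Big(\frac d\Delta\Big)^2\frac{N^3}{C_{xx^H}-\text{S-MSE}} .$$

**Remark 1.** In the noiseless case with $\Delta\ge cd$, part (c) gives $\text{EER}=O(N^3/M)$. The right side of (2) stays near $4N^2$ throughout the range $M=o(N^2)$.

### 2.3. A Matrix Hanson–Wright Inequality

The main difficulty in Theorem 1 is to bound the second eigenvalue of $Y_0$, a matrix whose entries are quadratic in $x$. Let $\Theta_{ab}=\Theta_{ba}$, $1\le a,b\le q$, be real symmetric $n\times n$ matrices. For $g\sim\mathcal N(0,I_q)$, put
$$\Theta=\sum_{a,b}\Theta_{ab}\otimes e_ae_b^T,\qquad Z[\Theta]=\frac12\sum_{a,b}\Theta_{ab}(g_ag_b-\delta_{ab}).$$
Define three seminorms of the array $(\Theta_{ab})$ by
$$\sigma^2=\Big\|\sum_{a,b}\Theta_{ab}\Theta_{ab}^T\Big\|,\quad \omega^2=\sup_{\|h\|=1}\sum_b\Big\|\sum_ah_a\Theta_{ab}\Big\|_F^2,\quad v=\sup_{\|X\|_F=1}\Big\|\sum_{a,b}X_{ab}\Theta_{ab}\Big\|_F .$$
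The next result is proved in Appendix B.

**Theorem 2 (Largest Eigenvalue of a Quadratic Chaos).** *For every integer $k\ge1$, with probability at least $1-n4^{-k}$,*
$$\lambda_{\max}(Z[\Theta])\le\max\{\lambda_{\max}(\Theta),0\}+C\big(\sigma+\omega\sqrt k+vk\big).$$

**Remark 2.** For square-free chaoses, Bandeira et al. (2024) prove
$$\mathbb E\|Z[\Theta]\|\le C\big(\|\Theta\|+\sigma+(\omega+v)\log^2(n+q)\big).$$
Theorem 2 lowers the logarithmic powers and has leading constant one, which is needed to resolve a small gap.

We work on low-degree subspaces of Fock space. Bandeira et al. (2026) develop this method to sharpen noncommutative Khintchine inequalities, and we claim no novelty for the linear estimate (13) below. Our Lemma 1 is a crossing estimate in the spirit of Bandeira et al. (2023). The key step for quadratic chaoses is Lemma 3.

## 3. Applications to Deterministic Designs

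We evaluate (6) for two complex noiseless designs. Without noise, $Y$ is the orthogonal projection of $xx^H-I$ onto the span of the matrices $a_ma_m^H$.

### 3.1. Interferometric Measurements

Let $K$ be a symmetric zero-one matrix with unit diagonal, row sums $d$, and eigenvalues $d=\theta_1>\theta_2\ge\cdots\ge\theta_N$. Measure every $|x_i|^2$. For $i<j$ with $K_{ij}=1$, also measure $|x_i+x_j|^2$ and $|x_i+\mathrm ix_j|^2$. This design has $M=Nd$ and coherence $1/\sqrt2$, and $D_y=K\odot xx^H$.

On a linear map $X$, the operator $\Phi$ returns the diagonal matrix with entries $\sum_jK_{ij}X_{jj}$. On an antilinear map $x\mapsto X\bar x$, it acts by $X\mapsto K\odot X^T$. The self-adjoint antilinear maps are those with $X=X^T$. Among them, the eigenvalue $1$ has real multiplicity $N(d+1)$. The design is therefore regular, with
$$\Delta=d-\max\{\theta_2,1\},\qquad \mathcal E=\frac1N\sum_{j\ge2}\frac{\theta_j^2}{(d-\theta_j)^2}+\frac{d+1}{(d-1)^2}-\frac1d . \tag{7}$$

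### 3.2. Diffraction Patterns with Chirp Masks

Let $N$ be an odd prime, and let $\Lambda\subset\mathbb Z_N$ be *any* set of size $L$. Use the measurement vectors
$$a_{r,k}(j)=N^{-1/2}e^{2\pi\mathrm i(rj^2+kj)/N},\qquad r\in\Lambda,\ k\in\mathbb Z_N .$$
They form $L$ mutually unbiased bases, so the traceless parts of the $L$ spans are orthogonal. With $\varrho=(L-1)/N$, this gives
$$\Phi(X)=\sum_ma_ma_m^HXa_ma_m^H-\varrho X,\qquad \Phi(I)=(L-\varrho)I .$$

On linear maps, $\Phi+\varrho$ has the eigenvalue $L$ once and the eigenvalue $1$ with multiplicity $L(N-1)$. Its other eigenvalues vanish.

On antilinear maps, $\Phi+\varrho$ is $\Psi=\sum_m(a_m\otimes a_m)(a_m\otimes a_m)^H$. For $\Lambda=\mathbb Z_N$, the entry of $\Psi$ at $(i,j),(i',j')$ is the indicator of $\{i,j\}=\{i',j'\}$. Hence $\|\Psi\|\le2$ for every $\Lambda$. Moreover, $\operatorname{tr}\Psi=LN$ and $\operatorname{tr}\Psi^2=LN+L(L-1)$.

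The eigenvalues in (6) thus have modulus at most $2$. Their squares sum to $3LN+O(L^2)$, because the antilinear ones count twice over $\mathbb R$. For $L\ge C\log N$, Theorem 1 gives
$$\mathbb E\,\text{N-MSE}(u)=\frac2L+O\big(L^{-3/2}+N^{-1}\big).$$

## 4. Optimality Results

One would like to have Theorem 1 without the logarithm in (5), which would allow $M=O(N)$. This is impossible, and the rate $\varepsilon^2$ is attained. The proof is in Appendix E.

**Proposition 2 (Sharpness).** *Let $16\le h\le q$ be integers and $p=2^jh$ with $j\ge1$. There is a regular noiseless design with $N=pq$, $d=M/N=q+h$, and $h/2\le\Delta\le h$, for which the following hold.*

*(a) We have $\mathcal E\ge\varepsilon^2/32$.*

*(b) If $p\ge q$ and $\Delta^2\le\frac1{64}d\log N$, then $\mathbb E\,\text{N-MSE}(u)\ge1-C/\log N$.*

The definition $\Phi(X)=\mathbb E[YXY]$ makes sense for every LSPE, so one may also ask for Theorem 1 in greater generality. The next result is proved in Appendix F.

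**Proposition 3 (Limits of the Model).** *Suppose that we either (a) allow correlated signal noise or (b) use the preprocessing $e^{-\gamma y}$ with a fixed $\gamma>0$. In each case there are regular designs with $N\to\infty$, $M\le2N^2$, and $N\varepsilon^2$ bounded, for which $\liminf\mathbb E\,\text{N-MSE}(u)>0$.*

## 5. Conclusions

The spectrum of $\Phi$ determines what the LSPE estimates and how accurately it does so. Condition (5) and the rate $d/\Delta^2$ are optimal in terms of $d$, $\Delta$, and the dimension.

Two questions remain. The first is whether another way of extracting a vector from $D_y$ works at $M=O(N)$ for all regular designs with a constant relative gap. The second is what replaces the target $Bx$ under nonlinear preprocessing.

## A. Proof of Proposition 1

**Real coordinates.** Identify $\mathbb F^N$ with $\mathbb R^n$, where $n=\beta N$. Hermitian matrices become real symmetric matrices. In Appendices A and C, traces and Frobenius norms are taken in these coordinates.

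Put $E_l=\sum_m[T^{-1/2}]_{l,m}V_m$. Then $Y$ is a combination of the $E_l$ with uncorrelated coefficients of unit variance, and $\Phi(X)=\sum_lE_lXE_l$. Identifying $X$ with $\sum_aXe_a\otimes e_a$ turns $\Phi$ into
$$\Theta=\sum_lE_l\otimes E_l .$$
Cauchy–Schwarz gives $\|\Theta\|\le\|\sum_lE_l^2\|=d$.

**Part (a).** Let $X=U\Sigma W^T$ be a singular value decomposition. Then
$$\langle X,\Phi(X)\rangle=\sum_l\big\langle\Sigma^{1/2}U^TE_lU\Sigma^{1/2},\ \Sigma^{1/2}W^TE_lW\Sigma^{1/2}\big\rangle. \tag{8}$$
Its modulus is at most the average of the same quadratic form at $U\Sigma U^T$ and $W\Sigma W^T$. Hence $|\mu_s|\le\lambda$.

If $X$ is a top eigenmatrix, equality holds. So $W\Sigma W^T$ is also a top eigenmatrix, and the two arguments in (8) agree for every $l$. In the complex case, we average $W\Sigma W^T$ with its conjugate under multiplication by $\mathrm i$ to make it complex-linear. Normalizing gives $B$.

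**Part (b).** An isometry preserves all measurements exactly when it commutes with all $V_m$, or equivalently with all $E_l$. Suppose that only scalars do so.

Let $P\ne0$ be a positive semidefinite top eigenmatrix. The identity $\sum_lE_lPE_l=\lambda P$ shows that $\ker P$ is invariant under every $E_l$. The reflection in $\ker P$ is then a scalar, so $P\succ0$. Any two such matrices are proportional, since otherwise a suitable difference would be nonzero, positive semidefinite, and singular.

For any top eigenmatrix $X$, it follows that $W\Sigma W^T$ is a positive multiple of $B$. Equality in (8) now shows that $UW^T$ commutes with every $E_l$. Hence $X\in\mathbb FB$. Since $\lambda>0$, we get $\Delta>0$.

Conversely, if $O$ commutes with every $E_l$, then $OB$ is a top eigenmatrix. If $\Delta>0$ and $B\succ0$, this forces $O$ to be a scalar. ∎

## B. Proof of Theorem 2

**Polynomial spaces.** We use standard facts on Wiener chaos (Janson, 1997). Let $\mathcal F_j$ be the $j$th chaos of $g$ with values in $\mathbb R^n$, equipped with the $L^2$ norm. The derivative $\partial_a$ has adjoint $\partial_a^*=g_a-\partial_a$. We have $[\partial_a,\partial_b^*]=\delta_{ab}$, and $\sum_a\partial_a^*\partial_a=j$ on $\mathcal F_j$.

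For an operator $K$ on $\mathbb R^n\otimes\mathbb R^q$ with blocks $K_{ab}$, put $\Gamma[K]=\sum_{a,b}K_{ab}\partial_a^*\partial_b$. Identify $\mathcal F_j$ with the tensors in $\mathbb R^n\otimes(\mathbb R^q)^{\otimes j}$ that are symmetric in the last $j$ factors. Then $\Gamma[K]$ is the restriction of $\sum_{i\le j}K^{(i)}$, where $K^{(i)}$ acts on $\mathbb R^n$ and the $i$th copy of $\mathbb R^q$.

As a multiplication operator,
$$Z[\Theta]=\Gamma[\Theta]+R+R^*,\qquad R=\frac12\sum_{a,b}\Theta_{ab}\partial_a^*\partial_b^* .$$

For a family of real matrices $L_a$ with $n$ rows, write $\nu(L)=\sup_{\|h\|=1}\|\sum_ah_aL_a\|_F$.

**Lemma 1.** *For a Hilbert space $\mathcal K$ and vectors $\xi_a,\eta_a\in\mathbb R^n\otimes\mathcal K$,*
$$\Big|\sum_{a,b}\langle\xi_b,L_aL_b^T\eta_a\rangle\Big|\le\nu(L)^2\Big(\sum_a\|\xi_a\|^2\Big)^{1/2}\Big(\sum_a\|\eta_a\|^2\Big)^{1/2}.$$

*Proof.* The sum equals
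$$\sum_{i,j,m}\Big\langle\sum_bL_b(m,j)\xi_b(i),\ \sum_aL_a(i,j)\eta_a(m)\Big\rangle .$$
Apply Cauchy–Schwarz. Then use the definition of $\nu$ for each fixed $i$ in the first factor and for each fixed $m$ in the second. ∎

The next lemma turns bounds on low degrees into a tail bound. It uses decay of the resolvent across degrees, in the manner of Combes & Thomas (1973).

**Lemma 2.** *Let $Z$ be a symmetric $n\times n$ matrix polynomial in $g$ of degree at most two. Write multiplication by $Z$ as $\Gamma+J$, where $\Gamma$ is self-adjoint and preserves each $\mathcal F_j$. Suppose that $\Gamma\preceq h$ and $\|J\|\le b$ on polynomials of degree at most $2k$, with $b>0$. Then*
$$\mathbb P\{\lambda_{\max}(Z)\ge h+2b\}\le n4^{-k}.$$

*Proof.* For $t>h$, let $G_t=(t-\Gamma)^{-1}$ on these polynomials. View $e_i$ as a constant polynomial and put $r_{t,i}=(JG_t)^ke_i$. Telescoping gives the polynomial identity
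$$(t-Z)\sum_{j<k}G_t(JG_t)^je_i=e_i-r_{t,i}.$$
If $Z(g)z=tz$ for a unit vector $z$, then $z_i=\langle z,r_{t,i}(g)\rangle$. Consequently $\sum_i\|r_{t,i}(g)\|^2\ge1$.

We have $r_{t,i}\to0$ as $t\to\infty$ and $\|\partial_tr_{t,i}\|_{L^2}\le kb^k(t-h)^{-k-1}$. Minkowski's inequality gives
$$\Big\|\sup_{t\ge h+2b}\|r_{t,i}(g)\|\Big\|_{L^2}\le\int_{h+2b}^\infty kb^k(t-h)^{-k-1}\,dt=2^{-k}.$$
Markov's inequality finishes the proof. ∎

**Lemma 3.** *Put $\theta=\max\{\lambda_{\max}(\Theta),0\}$ and $b_j^2=j\omega^2+j^2v^2$. Then $\Gamma[\Theta]\preceq\theta+3b_j$ on $\mathcal F_j$.*

*Proof.* Expand $\Theta=\sum_lF_l\otimes Q_l$, where $(F_l)$ is an orthonormal basis of the symmetric $n\times n$ matrices. The $Q_l$ are symmetric, $\|\sum_lQ_l^2\|=\omega^2$, and $\nu(Q)=v$.

Since $\nu(F)=1$, Lemma 1 gives, for any symmetric operators $P_l,P_l'$ on a common space,
$$\Big\|\sum_{l,m}F_lF_m\otimes P_m'P_l\Big\|\le\Big\|\sum_lP_l^2\Big\|^{1/2}\Big\|\sum_lP_l'^2\Big\|^{1/2}. \tag{9}$$
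We work on the full tensor product and put
$$H_j=\sum_{i\le j}\Theta^{(i)},\qquad S_l=\sum_{i\le j}Q_l^{(i)},\qquad \rho_j=\Big\|\sum_lS_l^2\Big\| .$$

*Step 1: three product bounds.* Operators on different copies of $\mathbb R^q$ commute. In particular,
$$H_j^2-\sum_i(\Theta^{(i)})^2=\sum_{l,m}F_lF_m\otimes\Big(S_mS_l-\sum_iQ_m^{(i)}Q_l^{(i)}\Big).$$
Thus (9) yields, for $i\ne i'$,
$$\begin{gathered}\|\Theta^{(i)}\Theta^{(i')}\|\le\omega^2,\qquad \|\Theta^{(i)}(H_j-\Theta^{(i)})\|\le\omega\sqrt{\rho_{j-1}},\\ \Big\|H_j^2-\sum_i(\Theta^{(i)})^2\Big\|\le\rho_j+j\omega^2 .\end{gathered} \tag{10}$$
The operator $\sum_i(\Theta^{(i)})^2$ has the same norm as the block matrix $(\Theta^{(i)}\Theta^{(i')})_{i,i'}$. That norm is at most $\|\Theta\|^2+j\omega^2$. Therefore
$$\|H_j\|^2\le\|\Theta\|^2+2j\omega^2+\rho_j. \tag{11}$$

*Step 2: $\rho_j\le3b_j^2$.* Consider $\widetilde\Theta=\sum_lQ_l\otimes Q_l$, which has norm at most $\omega^2$. In an orthonormal basis $(\widetilde F_r)$ of the symmetric $q\times q$ matrices, its coefficients are $\widetilde Q_r=\sum_l\langle\widetilde F_r,Q_l\rangle Q_l$. The scalar matrix $(\langle\widetilde F_r,Q_l\rangle)$ has norm $v$. The parameters of $\widetilde\Theta$ therefore satisfy $\widetilde\omega^2\le v^2\omega^2$ and $\widetilde\rho_{j-1}\le v^2\rho_{j-1}$.

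In the expansion of $\sum_lS_l^2$, the terms $\sum_{i'\ne i}\sum_lQ_l^{(i)}Q_l^{(i')}$ form a copy of $\widetilde H_{j-1}$ for each fixed $i$. Applying (11) to $\widetilde\Theta$ gives
$$\rho_j\le j\omega^2+j\big(\omega^4+2jv^2\omega^2+v^2\rho_{j-1}\big)^{1/2}.$$
If $\rho_{j-1}\le3b_j^2$, the square root is at most $2(\omega^2+jv^2)$, and so $\rho_j\le3b_j^2$. The claim follows by induction from $\rho_0=0$.

*Step 3: the largest eigenvalue.* Suppose that $H_j\psi=t\psi$ with $\|\psi\|=1$ and $t>\theta+3b_j$. Then
$$(t-\Theta^{(i)})\Theta^{(i)}\psi=\Theta^{(i)}(H_j-\Theta^{(i)})\psi .$$
The second bound in (10) gives
$$(t-\theta)^2\sum_i\|\Theta^{(i)}\psi\|^2\le j\omega^2\rho_{j-1}\le3b_j^4 .$$
The third gives $\sum_i\|\Theta^{(i)}\psi\|^2\ge t^2-4b_j^2>5b_j^2$. The left side therefore exceeds $45b_j^4$, a contradiction. ∎

**Completion of the proof.** For $\psi\in\mathcal F_j$, the commutation relations give
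$$\begin{aligned}\|R\psi\|_{L^2}^2={}&\frac12\sum_{a,b}\langle\psi,\Theta_{ab}^2\psi\rangle+\sum_{a,a',b}\langle\partial_{a'}\psi,\Theta_{ab}\Theta_{a'b}\partial_a\psi\rangle\\&+\frac14\sum_{a,b,a',b'}\langle\partial_{a'}\partial_{b'}\psi,\Theta_{ab}\Theta_{a'b'}\partial_a\partial_b\psi\rangle .\end{aligned} \tag{12}$$
Apply Lemma 1 to the second sum with $L_a=[\Theta_{a1},\dots,\Theta_{aq}]$, for which $\nu=\omega$. Apply it to the third with $L_{(a,b)}=\Theta_{ab}$, for which $\nu=v$. We obtain $\|R\|^2\le\sigma^2+b_j^2$ on $\mathcal F_j$. Theorem 2 now follows from Lemmas 2 and 3 with $J=R+R^*$. ∎

**The linear case.** We also need a bound for $\sum_ag_aL_a$ with symmetric $L_a$. Here $\Gamma=0$ and $R=\sum_aL_a\partial_a^*$, so
$$\|R\psi\|_{L^2}^2=\sum_a\langle\psi,L_a^2\psi\rangle+\sum_{a,b}\langle\partial_b\psi,L_aL_b\partial_a\psi\rangle .$$
Lemmas 1 and 2 show that, with probability at least $1-2n4^{-k}$,
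$$\Big\|\sum_ag_aL_a\Big\|\le C\Big(\Big\|\sum_aL_a^2\Big\|^{1/2}+\nu(L)\sqrt k\Big). \tag{13}$$

## C. Proof of Theorem 1

We bound the second eigenvalue of $Y$, construct a cubic polynomial that is nearly an eigenvector, and compute its distance from $Bx$.

Keep the notation of Appendix A. Put $g=\sqrt\beta\,x$ and $\hat B_s=B_s/\sqrt\beta$, and write $\hat B=\hat B_1$ and $w=Bx=\hat Bg$. Then $g\sim\mathcal N(0,I_n)$ and the $\hat B_s$ are Frobenius-orthonormal.

We use hypercontractivity in the following form. The $L^4$ norm of a vector-valued Gaussian polynomial of bounded degree is at most a constant times its $L^2$ norm (Janson, 1997).

### Basic bounds

Since $\mathbb E[y_m\mid x]-\mathbb Ey_m=\frac12(g^TV_mg-\operatorname{tr}V_m)$, we have $Y_0=Z[\Theta]$. Moreover,
$$T\succeq\operatorname{Cov}(\mathbb E[y\mid x])=\tfrac12\big(\operatorname{tr}V_mV_{m'}\big)_{m,m'} .$$
Hence $\nu(E)\le\sqrt2$. This gives $v\le2$ for $\Theta$, and also $d\le2n$. Together with (5), we get
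$$1\le\sqrt d\le\Delta\le\lambda\le d,\qquad \varepsilon^2\ge1/(2n).$$

The two partial traces of $\Theta^2$ coincide and satisfy
$$\sum_s\mu_s^2\hat B_s\hat B_s^T=\sum_s\mu_s^2\hat B_s^T\hat B_s=\sum_{l,m}\operatorname{tr}(E_lE_m)E_lE_m\preceq2d\,I. \tag{14}$$
In particular, $\sigma^2,\omega^2\le2d$.

For unit vectors $z,z'$, the matrix with columns $E_lz$ has Frobenius norm at most $\sqrt d$. The matrix with columns $E_lz'$ has operator norm at most $\sqrt2$. Therefore
$$\|\Theta(z\otimes z')\|\le\sqrt{2d},\qquad \|\hat B\|\le\sqrt{2d}/\lambda\le\sqrt2\,\varepsilon, \tag{15}$$
where the second bound follows by pairing the first with $\hat B$.

### The noise

Expand the square in (1), whiten $e^y$, and separate real and imaginary parts. This writes $\Xi$ as a sum of at most five terms of the forms
$$\text{(i) }\sum_m\xi_mL_m,\qquad\text{(ii) }\sum_m\xi_m\langle z_m,g\rangle L_m,\qquad\text{(iii) }\sum_m(\xi_m^2-1)L_m .$$
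In each term, the $L_m$ are fixed symmetric matrices, the $z_m$ are fixed unit vectors, and the $\xi_m$ are independent standard Gaussians, independent of $g$.

These terms and $Y_0$ are mutually uncorrelated. So for each term and every $X$,
$$\sum_m\langle X,L_m\rangle^2\le\mathbb E\langle X,Y\rangle^2=\sum_l\langle X,E_l\rangle^2 .$$
It follows that $\nu(L)\le\sqrt2$ and $\|\sum_mL_m^2\|\le d$.

Set $k=\lceil3\log(M+N)\rceil$. For type (i), use (13). For type (ii), use (13) conditionally on $g$, noting that $\max_m|\langle z_m,g\rangle|\le2\sqrt k$ outside an event of probability $2Me^{-2k}$. For type (iii), apply Theorem 2 to the blocks $\pm2\delta_{ab}L_a$. Their tensor has $\sigma\le2\sqrt d$, and its norm and its parameters $\omega,v$ are at most $2\sqrt2$. Altogether,
$$\|\Xi\|\le C(\sqrt{dk}+k)\quad\text{with probability at least }1-CN^{-2}. \tag{16}$$

We also need an $L^2$ bound. Each noise term equals $K+K^*$, where $K=\sum_m\partial_{\xi_m}^*\alpha_mL_m$ and $\alpha_m$ is multiplication by $1$, $\langle z_m,g\rangle$, or $\xi_m$. Let $\psi$ be a polynomial of degree at most three in all the Gaussian variables. The gradient and its adjoint are bounded on polynomials of bounded degree, so
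$$\|K\psi\|_{L^2}^2\le C\sum_m\|\alpha_mL_m\psi\|_{L^2}^2\le C\sum_m\|L_m\psi\|_{L^2}^2\le Cd\,\|\psi\|_{L^2}^2 .$$
The operator $K^*$ does not raise degrees and obeys the same bound by duality. Combining this with (12),
$$\|(Y-\Gamma[\Theta])\psi\|_{L^2}\le C\sqrt d\,\|\psi\|_{L^2}. \tag{17}$$
Here and below, $\Gamma$ acts only on the variables $g$.

### The second eigenvalue

Let $\Theta'$ have the blocks
$$\Theta'_{ab}=\Theta_{ab}-\lambda\sum_{s\le\beta}\hat B_s(e_ae_b^T+e_be_a^T)\hat B_s^T .$$
Then $Z[\Theta']=Y_0-\lambda(ww^H-B^2)$.

The blocks $\hat B_se_ae_b^T\hat B_s^T$ form the orthogonal projection onto $\hat B_s$. The blocks $\hat B_se_be_a^T\hat B_s^T$ form $(\hat B_s\otimes I)\,\mathrm{Flip}\,(\hat B_s^T\otimes I)$, where Flip swaps the two factors. This operator has norm at most $\|\hat B\|^2$. Each of these two arrays has $\sigma,\omega\le\|\hat B\|$ and $v\le\|\hat B\|^2$. By (15),
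$$\lambda_{\max}(\Theta')\le\lambda-\Delta+4d/\lambda,\qquad \sigma(\Theta'),\,\omega(\Theta')\le C\sqrt d,\qquad v(\Theta')\le Cd/\lambda .$$

We have $Y\preceq Z[\Theta']+\Xi+\lambda ww^H$. Restrict to $w^\perp$ and apply Theorem 2 and (16). For large $C_0$, with probability at least $1-CN^{-2}$, the second eigenvalue of $Y$ over $\mathbb F$ satisfies
$$\lambda_2(Y)\le\lambda-\Delta+C\big(\sqrt{dk}+dk/\lambda\big)\le\lambda-\tfrac34\Delta. \tag{18}$$

### An approximate eigenvector

For a function $\phi$ with $\phi(0)=0$, write $\Gamma_\phi=\Gamma[\phi(\Theta)]$ and $[\phi]=\max_{\mu_s\ne0}|\phi(\mu_s)/\mu_s|$. Then
$$\Gamma_\phi\Gamma_{\phi'}-\Gamma_{\phi\phi'}=\sum_{i\ne i'}\phi(\Theta)^{(i)}\phi'(\Theta)^{(i')}.$$
Each summand has $\Theta^{(i)}\Theta^{(i')}$ as a middle factor. By (10), on polynomials of degree at most three,
$$\|\Gamma_\phi\Gamma_{\phi'}-\Gamma_{\phi\phi'}\|\le Cd\,[\phi][\phi']. \tag{19}$$

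Define the scalar polynomial $\mathcal D_s\psi=\sum_a\langle\hat B_se_a,\partial_a\psi\rangle$. Directly from the definitions,
$$\Gamma_\phi=\sum_s\phi(\mu_s)\mathcal D_s^*\mathcal D_s,\qquad \mathcal D_s^*f=f\,\hat B_sg-\hat B_s\nabla f. \tag{20}$$
Since $\mathcal D_s^*\mathcal D_s$ is $\Gamma$ of a projection, $\|\mathcal D_s\|^2\le3$ on polynomials of degree at most three.

From now on, let $\pi$ be the indicator of $\{\lambda\}$, and let
$$\phi(\mu)=\frac{\mu}{\lambda-\mu}\quad(\mu\ne\lambda),\qquad \phi(\lambda)=-1 .$$
Then $[\pi]=1/\lambda$, $[\phi]\le1/\Delta$, and $|\phi(\mu_s)|\le\lambda/\Delta$. Put
$$\zeta=(Y-\lambda)w,\qquad \eta=\lambda^{-1}(1+\Gamma_\phi)\zeta .$$
Both have degree at most three. Since $\Gamma[\Theta]w=\lambda w$, (17) gives $\|\zeta\|_{L^2}\le C\sqrt d$, and hence $\|\eta\|_{L^2}\le C\varepsilon$.

The identity $\mu+(\mu-\lambda)\phi(\mu)=\lambda\pi(\mu)$, together with (17) and (19), gives
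$$\|(Y-\lambda)\eta+\zeta-\Gamma_\pi\zeta\|_{L^2}\le C\varepsilon\sqrt d .$$
Let $f=\mathcal D_1\zeta$ in the real case and $f=\mathcal D_1\zeta+\mathrm i\mathcal D_2\zeta$ in the complex case. Then $\|f\|_{L^2}\le C\sqrt d$. By (15) and (20), $\|\Gamma_\pi\zeta-fw\|_{L^2}\le C\varepsilon\sqrt d$. Hypercontractivity gives the same bound for $f\eta$. Therefore
$$\|(Y-\lambda-f)(w+\eta)\|_{L^2}\le C\varepsilon^2\Delta. \tag{21}$$

Next we show that $\eta$ is nearly orthogonal to $w$. Since $\pi+\pi\phi=0$, (19) gives $\|\Gamma_\pi\eta\|_{L^2}\le C\varepsilon^3$. Thus
$$\sum_{s\le\beta}\|\mathcal D_s\eta\|_{L^2}^2=\langle\eta,\Gamma_\pi\eta\rangle\le C\varepsilon^4 .$$
For $s\le\beta$ we have $\langle\hat B_sg,\eta\rangle=\mathcal D_s\eta+\sum_a\partial_a^*\langle\hat B_se_a,\eta\rangle$. The last sum has $L^2$ norm at most $2\|\hat B\|\,\|\eta\|_{L^2}$. Hence
$$\|w^H\eta\|_{L^2}\le C\varepsilon^2. \tag{22}$$

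Let $\mathcal G$ be the event on which (18) holds and
$$|f|\le\Delta/4,\qquad \big|\|w\|^2-1\big|\le1/2,\qquad \|\eta\|\le1/4 .$$
We have $\operatorname{Var}\|w\|^2=2\operatorname{tr}\hat B^4\le4\varepsilon^2$ and $N^{-2}\le C\varepsilon^4$. Fourth moments therefore give $\mathbb P(\mathcal G^c)\le C\varepsilon^4$.

On $\mathcal G$, every eigenvalue of $Y$ on $u^\perp$ is at distance at least $\Delta/2$ from $\lambda+f$. So (21) gives $\|\sin\angle(u,w+\eta)\|_{L^2}\le C\varepsilon^2$.

Also, $\sin\angle(w,w+\eta)=\|\eta_\perp\|/\|w+\eta\|$, where $\eta_\perp$ is the part of $\eta$ orthogonal to $w$. On $\mathcal G$, this differs from $\|\eta\|$ by at most
$$C\big(|w^H\eta|+\|\eta\|^2+\|\eta\|\,\big|\|w\|^2-1\big|\big).$$
Using (22), and Hölder's inequality on $\mathcal G^c$, we conclude that
$$\big\|\sin\angle(u,w)-\|\eta\|\big\|_{L^2}\le C\varepsilon^2. \tag{23}$$
Hence $\mathbb E\sin^2\angle(u,w)=\|\eta\|_{L^2}^2+O(\varepsilon^3)$, which proves the first assertion of the theorem.

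### The norm of the correction

Put $\chi=(1+\phi)^2-1$. Then $\chi(\mu)=\lambda^2/(\lambda-\mu)^2-1$ for $\mu\ne\lambda$, and $\chi(\lambda)=-1$. In all cases $|\chi(\mu_s)|\le3\lambda|\mu_s|/\Delta^2$. By (19) and (20),
$$\lambda^2\|\eta\|_{L^2}^2=\|\zeta\|_{L^2}^2+\sum_s\chi(\mu_s)\|\mathcal D_s\zeta\|_{L^2}^2+O(d^2/\Delta^2). \tag{24}$$

Differentiate $\zeta$, using $\partial_aY_0=\sum_l(E_lg)_aE_l$. This gives $\mathcal D_s\zeta=p_s+r_s$, where
$$p_s=\mu_s\langle\hat B_s,\hat B(gg^T-I)\rangle,\qquad r_s=\langle\hat B_s,P\rangle,\qquad P=Y\hat B+\sum_a(\partial_a\Xi)w\,e_a^T .$$
We have $\mathbb Ep_s^2=\mu_s^2\tau_s\le2\mu_s^2\|\hat B_s^T\hat B\|_F^2$. So (14) gives $\sum_s\mathbb Ep_s^2\le4d$. We claim that
$$\sum_s\mathbb Er_s^2=\mathbb E\|P\|_F^2\le Cd,\qquad \sum_s\mu_s^2\,\mathbb Er_s^2=\mathbb E\|\Phi(P)\|_F^2\le Cd^2. \tag{25}$$

For the term $Y\hat B$, the first bound is immediate. The second follows from $\mathbb E\langle\hat B_s,Y\hat B\rangle^2\le2\|\hat B_s\hat B\|_F^2$ and (14). The other terms of $P$ come from noise of type (ii) and have the form $\sum_m\xi_m(L_mw)z_m^T$. For them, use $\sum_m\mathbb E\|L_mw\|^2\le d$ and the first bound in (15). This proves (25).

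By Cauchy–Schwarz, replacing $\mathcal D_s\zeta$ by $p_s$ in (24) changes the sum by at most $C\lambda d^{3/2}/\Delta^2\le C\lambda^2\varepsilon^3$. Therefore
$$\|\eta\|_{L^2}^2=\sum_{s>\beta}\frac{\mu_s^2\tau_s}{(\lambda-\mu_s)^2}+\frac{\|\zeta\|_{L^2}^2-\sum_s\mu_s^2\tau_s}{\lambda^2}+O(\varepsilon^3). \tag{26}$$

It remains to simplify the second term. Put
$$I_1=\mathbb E\|Y_0\hat B\|_F^2=\frac12\sum_{l,m}\operatorname{tr}(\hat BE_lE_m\hat B)\operatorname{tr}(E_lE_m),\qquad I_2=\sum_{l,m}\operatorname{tr}(\hat BE_lE_m\hat BE_lE_m).$$
In the original coordinates, $I_1$ is the quantity $\mathbb E\|Y_0B\|_F^2$ in (4). Since $\zeta=Rw+\Xi w$ and $\mathbb E[\Xi\mid g]=0$, identity (12) gives
$$\|\zeta\|_{L^2}^2=I_1+I_2+\mathbb E\|\Xi w\|^2 .$$
For $G=gg^T-I$ we have $\mathbb E\operatorname{tr}(GXGX')=\operatorname{tr}X\operatorname{tr}X'+\operatorname{tr}(XX'^T)$. Hence
$$\sum_s\mu_s^2\tau_s=\mathbb E\|\Phi(\hat BG)\|_F^2=2I_1+I_2 .$$
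The terms $I_2$ cancel, and (26) becomes $\|\eta\|_{L^2}^2=\mathcal E+O(\varepsilon^3)$. ∎

## D. Proof of Corollary 1

**(a)** The triangle inequality gives $|\sin^2\angle(u,x)-\sin^2\angle(w,x)|\le2\sin\angle(u,w)$, which has mean $O(\varepsilon)$. Moreover,
$$\cos^2\angle(w,x)=\frac{(x^HBx/\sqrt N)^2}{(\|x\|^2/N)\,\|w\|^2}.$$
The three random variables in this ratio have means $\operatorname{tr}B/\sqrt N$, $1$, and $1$. Each has variance $O(\varepsilon^2)$. The ratio lies in $[0,1]$, so its mean is $(\operatorname{tr}B)^2/N+O(\varepsilon)$.

**(b)** Use $\|x-\alpha B^{-1}u\|\le\|B^{-1}\|\,\|Bx-\alpha u\|$ and $\|Bx\|\le\|B\|\,\|x\|$.

**(c)** Write $S=\sin\angle(u,x)$. Then
$$\|\hat x\hat x^H-xx^H\|_F^2=(\|x\|^2-N)^2+2N\|x\|^2S^2 .$$
The first term has mean $\kappa N$. By (23), hypercontractivity, and $S\le1$, we have $\mathbb ES^4\le C\varepsilon^4$. Thus
$$\big|\mathbb E(\|x\|^2-N)S^2\big|\le C\sqrt N\varepsilon^2\le CN\varepsilon^3 .$$
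Theorem 1 gives the stated equality. The inequality follows from $Nd=C_{xx^H}-\text{S-MSE}$. ∎

## E. Proof of Proposition 2

Marcus et al. (2015) show that every $h$-regular bipartite Ramanujan graph has a Ramanujan 2-lift. Starting from the complete bipartite graph, we obtain a simple $h$-regular bipartite graph on $p$ vertices whose second eigenvalue lies in $[0,2\sqrt{h-1}]\subset[0,h/2]$. Let $K_0$ be its adjacency matrix. Use the design of Section 3.1 with
$$K=I_p\otimes\mathbf 1_{q\times q}+K_0\otimes I_q .$$
This graph consists of $p$ cliques of size $q$, joined by matchings. The eigenvalues of $K$ are $q+\vartheta$ and $\vartheta$, where $\vartheta$ ranges over those of $K_0$. Hence $h/2\le\Delta\le h$.

**(a)** The spectrum of $K_0$ is symmetric. So at least $p/2-1\ge p/4$ eigenvalues of $K$ lie in $[q,d)$. By (7), $\mathcal E\ge q/(4h^2)$, whereas $\varepsilon^2\le8q/h^2$.

**(b)** The hypotheses give $h\le\frac12\sqrt{q\log p}$. The squared norms of $x$ on the $p$ cliques are independent Gamma$(q)$ variables. By Stirling's formula, their density at $q+t\sqrt q$ is at least
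$$\frac{c\,e^{-t^2/2}}{(1+t)\sqrt q}\qquad(t\ge0).$$
Each therefore exceeds $q+\sqrt{q\log p}$ with probability at least $cp^{-3/4}$. At least one does so with probability at least $1-e^{-cp^{1/4}}$.

Each of these squared norms is an eigenvalue of a principal submatrix of $D_y$. On this event,
$$\lambda_{\max}(D_y)-d\ge\tfrac12\sqrt{q\log p},\qquad\text{so}\qquad |u^Hx|^2\le\frac{4\|(D_y-d)x\|^2}{q\log p}.$$
The $i$th entry of $(D_y-d)x$ is $x_i\sum_jK_{ij}(|x_j|^2-1)$, whose second moment is $d+2$. Also, $\|x\|^2\ge N/2$ with probability at least $1-4/N$. Thus $\mathbb E\cos^2\angle(u,x)\le C/\log p\le2C/\log N$. ∎

## F. Proof of Proposition 3

**(a)** Use the design of Section 3.1 with $K=\mathbf 1_{N\times N}$. Let $e^y=0$ and $e^z=Ax'$, where $x'$ is an independent copy of $x$. Then
$$Y=\tfrac14\big((x+x')(x+x')^H-2I\big).$$
The operator $\Phi$ is one quarter of its noiseless value, so the design is regular and $\varepsilon^2=O(1/N)$. However, $u$ is parallel to $x+x'$, and its N-MSE tends to $1/2$.

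**(b)** Constants in this part may depend on $\gamma$. Take the noiseless measurements $|x_i+\mathrm i^kx_j|^2$ for $i<j$ and $0\le k\le3$. The entry $Y_{ij}$ is the $L^2$ projection of $x_i\bar x_j-\delta_{ij}$ onto the span of the centered preprocessed data. That span is generated by the centered versions of
$$F_{ij}^{(r)}=\sum_{k=0}^3\mathrm i^{rk}\exp\big(-\gamma|x_i+\mathrm i^kx_j|^2\big),\qquad 0\le r\le3 .$$

Multiplying each $x_i$ by a fourth root of unity $\alpha_i$ preserves the law of $x$ and multiplies $F_{ij}^{(r)}$ by $(\alpha_i\bar\alpha_j)^r$. Functions with different characters are orthogonal. Hence $Y_{ij}=c_\gamma F_{ij}^{(1)}$ for $i<j$, with $c_\gamma$ independent of $N$. We have $c_\gamma\ne0$, because the covariance of $e^{-\gamma y_m}$ with $xx^H$ is a fixed nonzero multiple of $a_ma_m^H$. The off-diagonal entries of $Y$ are thus uniformly bounded and have a common variance $\rho>0$. The diagonal entries satisfy $\mathbb EY_{ii}^2\le1$.

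By the same orthogonality, $\Phi$ differs by an operator of bounded norm from the map that sends linear $X$ to $\rho\operatorname{tr}(X)I$ and antilinear $X$ to zero. Permutation symmetry makes the design regular. Both $d$ and $\Delta$ therefore equal $\rho N+O(1)$.

The law of large numbers for U-statistics gives $x^HYx/N^2\to\rho$ in probability. With probability tending to one, we thus have $\lambda_{\max}(Y)\ge\rho N/2$ and $\max_i|Y_{ii}|\le\rho N/4$. The eigenvector equation then gives
$$|u_i|\le\frac CN\sum_j|u_j|\le\frac C{\sqrt N}\qquad\text{for all }i .$$
On this event,
$$\text{N-MSE}(u)\ge\sum_i\Big(\frac{|x_i|}{\|x\|}-\frac C{\sqrt N}\Big)_+^2 .$$
The right side converges in probability to $\mathbb E(|x_1|-C)_+^2>0$. ∎

## References

Alexeev, B., Bandeira, A. S., Fickus, M., and Mixon, D. G. Phase retrieval with polarization. *SIAM J. Imaging Sci.*, 2014.

Bandeira, A. S., Boedihardjo, M. T., and van Handel, R. Matrix concentration inequalities and free probability. *Invent. Math.*, 2023.

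Bandeira, A. S., Lucca, K., Nizić-Nikolac, P., and van Handel, R. Matrix chaos inequalities and chaos of combinatorial type. arXiv:2412.18468, 2024.

Bandeira, A. S., Kunisky, D., Nizić-Nikolac, P., Pesenti, L., and Wang, R. Matrix concentration and equivalent operators on Fock spaces. arXiv:2610.01982, 2026.

Combes, J. M. and Thomas, L. Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators. *Comm. Math. Phys.*, 1973.

Demanet, L. and Jugnon, V. Convex recovery from interferometric measurements. *IEEE Trans. Comput. Imaging*, 2017.

Dudeja, R. and Bakhshizadeh, M. Universality of linearized message passing for phase retrieval with structured sensing matrices. *IEEE Trans. Inf. Theory*, 2022.

Dudeja, R., Bakhshizadeh, M., Ma, J., and Maleki, A. Analysis of spectral methods for phase retrieval with random orthogonal matrices. *IEEE Trans. Inf. Theory*, 2020.

Evans, D. E. and Høegh-Krohn, R. Spectral properties of positive maps on C\*-algebras. *J. London Math. Soc.*, 1978.

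Ghods, R., Lan, A. S., Goldstein, T., and Studer, C. Linear spectral estimators and an application to phase retrieval. *ICML*, 2018. arXiv:1806.03547.

Hastings, M. B. Random unitaries give quantum expanders. *Phys. Rev. A*, 2007.

Iwen, M. A., Preskitt, B., Saab, R., and Viswanathan, A. Phase retrieval from local measurements: Improved robustness via eigenvector-based angular synchronization. *Appl. Comput. Harmon. Anal.*, 2020.

Janson, S. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.

Lu, Y. M. and Li, G. Phase transitions of spectral initialization for high-dimensional non-convex estimation. *Inf. Inference*, 2020.

Marcus, A. W., Spielman, D. A., and Srivastava, N. Interlacing families I: Bipartite Ramanujan graphs of all degrees. *Ann. of Math.*, 2015.

Mondelli, M. and Montanari, A. Fundamental limits of weak recovery with applications to phase retrieval. *Found. Comput. Math.*, 2019.

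Yonel, B. and Yazici, B. A deterministic theory for exact non-convex phase retrieval. arXiv:2001.02855, 2020.

Zhang, Y., Ji, H. C., Venkataramanan, R., and Mondelli, M. Optimal estimation in orthogonally invariant generalized linear models: Spectral initialization and approximate message passing. arXiv:2602.09240, 2026.
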